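# Rates of convergence for monotone schemes for the second boundary value problem for the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamfeldt proved that consistent, monotone, underestimating schemes for quadratic optimal transport converge when the target is convex. We prove algebraic rates of convergence, in every dimension and without assuming any regularity of the solution. The target may be non-convex or disconnected, and underestimation can be replaced by an explicit relaxation of the scheme. The main tool is a stability theorem for Brenier potentials in total variation, with optimal exponents.

## 1. Known results and what is new

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded, open and convex, and let $K$ be compact and convex. Let $\mu=f\,dx$ and $\nu=g\,dy$ be probability measures on $\Omega$ and $K$, with $g$ bounded and zero outside $K$. Fix a Brenier potential $u$, that is, a convex function on $\mathbb R^n$ with
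$$\nabla u_\#\mu=\nu,\qquad \partial u(\mathbb R^n)\subset K,\qquad \max_{\overline\Omega}u=0 .$$

Hamfeldt [H] considered the operator
$$F(x,p,A)=\max\{f(x)-g(p)\,{\det}^+A,\ -\lambda_1(A),\ H(p)\}.$$
Here $H$ is the signed distance to $\partial K$. We write $\det^+$ for the product of the positive parts of the eigenvalues; using it in place of $\det$ does not change the subsolutions. Suppose that $f$ is lower semicontinuous, $g$ is upper semicontinuous, and $g>0$ in the interior of $K$. She proved that viscosity subsolutions of $F=0$ solve the transport problem, and that consistent, monotone, underestimating schemes converge.

**Convergence.** Other convergence theorems for discretisations of this boundary value problem are due to Lindsey–Rubinstein [LR], Benamou–Duval [BD], Bonnet–Mirebeau [BM] and Turnquist [T]. They are qualitative. Rates are known for different methods: semi-discrete and fully discrete transport (Berman [B], Li–Nochetto [LN]) and the dynamic formulation (Ishida–Lavenant [IL]). They are also known for the Dirichlet problem (see [NSZ]). I know of no earlier rate for monotone finite difference schemes for the second boundary value problem.

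**Stability.** Let $d$ be the total variation distance between two targets in a fixed compact set.

- For Brenier maps in $L^2$, Mérigot–Delalande–Chazal [MDC] proved the bound $Cd^{1/5}$. Mérigot's sharp $W_1^{1/4}$ estimate [M] implies $Cd^{1/4}$.
- For potentials in $L^2$, the results of [DM, LM] imply $Cd^{1/2}$.
- Lipschitz bounds in stronger norms of the densities hold for non-degenerate densities on uniformly convex domains [CDK].

**New results.**

1. For arbitrary bounded targets, potentials are Lipschitz stable in $L^1$ and $\frac1n$-Hölder stable in $L^\infty$ with respect to $d$. Maps satisfy the bound $Cd\log(1/d)$ in $L^1$, hence $C(d\log(1/d))^{1/2}$ in $L^2$. These powers of $d$ are optimal (Theorem 1).
2. We prove an error estimate for general monotone schemes on point clouds. Any algebraic truncation error gives an algebraic rate for piecewise Lipschitz data (Theorem 3). Underestimation can be dispensed with (Section 6).
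3. A wide-stencil scheme with mesh size $h$ has $L^1$ error $O(h^{1/5})$ for piecewise Lipschitz data, including disconnected targets. The error is $O(h^{1/3})$ for positive Lipschitz densities on convex targets (Theorem 4).

I do not claim that the powers of $h$ are optimal.

## 2. Statements

Write $\mathrm{TV}(\alpha,\beta)=\sup_A|\alpha(A)-\beta(A)|$. A *Lipschitz domain* is bounded, open and connected.

**Theorem 1.** *Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^n$, with density at least $m>0$ on a Lipschitz domain $D$. Let $u,v$ be any convex $L$-Lipschitz functions on $\mathbb R^n$, and put $b=\mathrm{TV}(\nabla u_\#\mu,\nabla v_\#\mu)/m$. Let $w=u-v-c$, where $c$ is a median of $u-v$ on $D$. Then, with $C=C(D)$,*
$$\|w\|_{L^\infty(D)}\le CLb^{1/n},\qquad \sup_{t>0}\,t\,|\{x\in D:|w|>t\}|^{\frac{n-1}{n}}\le CLb,$$
$$\|\nabla w\|_{L^1(D)}\le CLb\log(2+1/b).$$
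*In particular, $\|w\|_{L^q(D)}\le C_qLb$ for $1\le q<\frac n{n-1}$.*

To see sharpness, let $\mu$ be uniform on $(0,1)^n$, $u=0$ and $v=(t-\sum x_i)_+$, with $t$ small. Then
$$b\asymp t^n,\qquad \|w\|_\infty=t,\qquad \|w\|_q\asymp t^{1+n/q},\qquad \|\nabla w\|_q^q\asymp b.$$
So the exponents $1/n$ and $n/(n-1)$ are optimal, and the gradient bound is optimal up to the logarithm.

### Notation

Put $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>t\}$ and $K^t=\{p:\operatorname{dist}(p,K)\le t\}$. Let $\sigma$ be the support function of $K$. Define
$$f_\varepsilon(x)=\min\Big\{\frac1\varepsilon,\inf_{\Omega\cap B_\varepsilon(x)}f\Big\},\qquad g^\varepsilon(p)=\sup_{B_\varepsilon(p)}g,$$
$$\omega(\varepsilon)=\varepsilon+\int_\Omega(f-f_\varepsilon)+\int_{\mathbb R^n}(g^\varepsilon-g)+\sup_{|E|\le\varepsilon}\mu(E).$$

If $f$ is lower and $g$ is upper semicontinuous, then $\omega(\varepsilon)\to0$ by dominated convergence. Call the data *piecewise Lipschitz* if they are bounded and Lipschitz on each piece of a finite partition into Lipschitz domains. In that case $\omega(\varepsilon)\le C\varepsilon$.

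Below, $\varepsilon$ is sufficiently small. Constants depend on the data and on the quantities $m,D,M,L_0$ where these occur. They never depend on $\varepsilon$ or on the grid. We abbreviate $\bar\omega=\omega(C\varepsilon)$.

For convex $v:\mathbb R^n\to\mathbb R$, let $d(v)=\mathrm{TV}(\nabla v_\#\mu,\nu)$. Call $v$ **$\varepsilon$-accurate** if
$$\partial v(\mathbb R^n)\subset K^{C\varepsilon}\qquad\text{and}\qquad d(v)\le C\bar\omega .$$

Estimates on all of $\Omega$ will use either one of the following conditions.

- **(S)** $f\ge m>0$ a.e. in $\Omega$. The support of $g$ is arbitrary.
- **(T)** $g\ge m>0$ a.e. in $K$. The support of $f$ is arbitrary.

**Corollary 2.** *Let $v$ be $\varepsilon$-accurate. On every Lipschitz domain $D\subset\Omega$ on which $f\ge m>0$,*
$$\inf_c\|v-u-c\|_{L^1(D)}\le C\bar\omega,\qquad \operatorname{osc}_D(v-u)\le C\bar\omega^{1/n},$$
$$\|\nabla v-\nabla u\|_{L^1(D)}\le C\bar\omega\log(2+1/\bar\omega).$$
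*Under (S) or (T), $\operatorname{osc}_\Omega(v-u)\le C\bar\omega^{1/n}$.*

In the first assertion, neither support needs to be convex.

### General monotone schemes

Let $G\subset\overline\Omega$ be finite, with every point of $\overline\Omega$ within distance $\delta$ of $G$. Split $G$ into interior nodes, which lie in $\Omega$, and boundary nodes, which lie within $\delta$ of $\partial\Omega$. As in [H], the discrete problem is
$$F^h[u_h]=0\ \text{ at interior nodes},\qquad u_h=0\ \text{ at boundary nodes}.\tag{1}$$
We use three hypotheses.

**(M) Monotonicity.** $F^h[w](x)$ is a continuous nondecreasing function of the differences $w(x)-w(z)$, for $z\in G$ with $|z-x|\le\delta$.

**(C) One-sided consistency at level $\varepsilon$.** We have $\delta\le\varepsilon^{22}$. Moreover, let $x$ be an interior node and $Q$ a quadratic polynomial such that $p=\nabla Q(x)$ and $A=D^2Q$ have norm at most $\varepsilon^{-13}$. Then $F^h[Q](x)\le0$ implies
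$$A\ge-\varepsilon I,\qquad p\in K^\varepsilon,\qquad (g^\varepsilon(p)+\varepsilon)\det(A+\varepsilon I)\ge f_\varepsilon(x)-\varepsilon.\tag{2}$$

**(E) A strict subsolution.** Some $L_0$-Lipschitz function $\varphi$ on $\overline\Omega$ satisfies $F^h[\varphi]<0$ at all interior nodes.

Strictly underestimating schemes satisfy (E), with $\varphi$ the semi-discrete potential [H, §3.2]. Section 6 obtains (E) without underestimation.

**Theorem 3.** *Assume (M) and (C).*

**(a)** *Suppose $|u_h|\le M$ on $G$ and $F^h[u_h]\le0$ at interior nodes. Then there is an $\varepsilon$-accurate $v$ such that $u_h\le v+C\varepsilon$ on $G\cap\Omega_{4\varepsilon}$, and every point of $\Omega_{4\varepsilon}$ is within $\varepsilon^{11}$ of a node where $u_h\ge v-C\varepsilon$.*

**(b)** *If (E) also holds, then (1) has a solution and all solutions are uniformly bounded. Under (S) or (T), every solution satisfies*
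$$\max_{G\cap\Omega_{4\varepsilon}}|u_h-u|\le C\bar\omega^{1/n}.$$

**(c)** *In (b), replace (S) or (T) by the following: $f$ is lower and $g$ is upper semicontinuous, and either $f>0$ a.e. in $\Omega$ or $g>0$ a.e. in $K$. Then the maximum still tends to $0$ as $\varepsilon\to0$.*

A boundary layer must be excluded because the Dirichlet condition in (1) is artificial.

Hypothesis (C) is a quantitative version of the consistency assumed in [H]. For example, suppose that $\delta\le Ch^\beta$ and
$$F^h[Q](x)\ge F(x,p,A)-Ch^\beta(1+|p|+|A|)^k.$$
Then (C) holds for small $h$ with $\varepsilon=h^\gamma$, for any $0<\gamma<\beta/\max\{22,13k+1\}$. For piecewise Lipschitz data this gives $\bar\omega\le Ch^\gamma$.

### A wide-stencil scheme

Let $\Delta_\xi w(x)=w(x+\xi)+w(x-\xi)-2w(x)$ and $\kappa=3\sqrt n$. Put
$$S_Rw=\frac1R\sum_i\Delta_{Re_i}w,\qquad (\nabla_Rw(x))_i=\frac{w(x+Re_i)-w(x-Re_i)}{2R}.$$
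Choose $h$, $\varepsilon$ and $R\in h\mathbb N$ with
$$R\le\varepsilon,\qquad h\le c_0\varepsilon R^2,\tag{3}$$
where $c_0=c_0(n,K)\le1$ is small.

Take $G=h\mathbb Z^n\cap\Omega$, with interior nodes $G\cap\Omega_R$. Let $\Xi=\{\xi\in h\mathbb Z^n:0<|\xi|\le\sqrt{hR}\}$ and $\hat\xi=\xi/|\xi|$. With $\chi(t)=\min\{1,(1-t)_+\}$, define
$$N_\xi w=\frac{\Delta_\xi w}{|\xi|^2}+\varepsilon,\qquad {\det}_hw=\min_{\text{bases }(\xi_i)\subset\Xi}\frac{\prod_i(N_{\xi_i}w)_+}{\det(\hat\xi_1,\dots,\hat\xi_n)^2},$$
$$g_h[w]=\sup_p\ g(p)\,\chi\Big(\frac{|p-\nabla_Rw|-\kappa S_Rw}{\varepsilon}\Big),$$
$$F^h[w]=\max\Big\{f_\varepsilon-\varepsilon-g_h[w]{\det}_hw,\ \ -\min_{\xi\in\Xi}N_\xi w,\ \ \max_{\xi\in\Xi}\frac{w-w(\cdot-\xi)-\sigma(\xi)}{|\xi|}-\varepsilon\Big\}.$$
The determinant is the Hadamard-type discretisation of Froese–Oberman [FO], and $g_h$ is of Lax–Friedrichs type.

**Theorem 4.** *This scheme is monotone and (1) has a solution. Suppose that either*

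1. *$R\le\varepsilon^2$; or*
2. *$f$ is piecewise Lipschitz and $g$ is positive and Lipschitz on $K$.*

*Then for every solution there is an $\varepsilon$-accurate $v$ with $|u_h-v|\le C\varepsilon$ on $G\cap\Omega_{C\varepsilon}$. Under (S) or (T), $|u_h-u|\le C\bar\omega^{1/n}$ on that set.*

The function $v$ is a mollification of $u_h$ plus a small quadratic. For piecewise Lipschitz data, the smallest admissible $\varepsilon$ gives the following orders in Corollary 2.

| Case | Potential, $L^1$ | Map, $L^1$ | Potential, $L^\infty$ |
|---|---|---|---|
| 1 | $h^{1/5}$ | $h^{1/5}\log(1/h)$ | $h^{1/(5n)}$ |
| 2 | $h^{1/3}$ | $h^{1/3}\log(1/h)$ | $h^{1/(3n)}$ |

## 3. Proof of Theorem 1

Absorb $c$ into $v$. On every line parallel to $e_i$, a convex $L$-Lipschitz function satisfies
$$\Delta_{se_i}v\ge0,\qquad\int_{\mathbb R}\Delta_{se_i}v\,dx_i\le2Ls^2.\tag{4}$$

**Step 1: a level-set inequality.** This step quantifies Aleksandrov's lemma, as used by McCann [Mc1] to prove uniqueness. At points where $u$ and $v$ are differentiable, put
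$$a(x)=\sup_z\{v(x)+\nabla u(x)\cdot(z-x)-v(z)\}\in[0,\infty].$$
For $\tau\in\mathbb R$ let $A_\tau=\{y:v^*(y)>u^*(y)+\tau\}$, where $*$ denotes the Legendre transform.

Since $w+a=v^*(\nabla u)-u^*(\nabla u)$, we have $\nabla u(x)\in A_\tau$ exactly when $w(x)+a(x)>\tau$. On the other hand, if $y=\nabla v(x)\in A_\tau$, then
$$x\cdot y-v(x)=v^*(y)>u^*(y)+\tau\ge x\cdot y-u(x)+\tau,$$
so $w(x)>\tau$. Therefore
$$\mu\{w+a>\tau\}=\nabla u_\#\mu(A_\tau)\le\nabla v_\#\mu(A_\tau)+mb\le\mu\{w>\tau\}+mb.$$
It follows that
$$|\{x\in D:w\le\tau<w+a\}|\le b\qquad\text{for all }\tau.\tag{5}$$

**Step 2: the gradient between two levels.** Take $z=x\pm se_i$ in the definition of $a$. By convexity,
$$v(x\pm se_i)-v(x)\mp s\partial_iv(x)\le\Delta_{se_i}v(x).$$
Since also $|\partial_iw|\le2L$, we obtain
$$s|\partial_iw|\le\min\{a,2Ls\}+\Delta_{se_i}v.$$

Let $E=\{x\in D:t_1<w<t_2\}$. Integrating (5) over $t_1<\tau<t_2+2Ls$ gives
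$$\int_E\min\{a,2Ls\}\le b(t_2-t_1+2Ls).$$
Let $\pi_i$ be the orthogonal projection onto $e_i^\perp$. Using (4) on the lines that meet $E$, we get, for every $s>0$,
$$\int_E|\nabla w|\le nb\Big(\frac{t_2-t_1}{s}+2L\Big)+2Ls\sum_i\mathcal H^{n-1}(\pi_iE).\tag{6}$$

**Step 3: absorption.** We use Maz'ya's truncation method. Put
$$I(t)=\int_{D\cap\{t<w<2t\}}|\nabla w|.$$
The function $\min\{(w-t)_+,t\}$ vanishes on at least half of $D$. By the Poincaré inequality and the extension theorem, it has an extension $W$ with $\|W\|_{W^{1,1}(\mathbb R^n)}\le CI(t)$.

We have $W=t$ on the open set $E_t=D\cap\{w>2t\}$. Hence $\int|\partial_iW|\,dx_i\ge t$ on almost every line parallel to $e_i$ that meets $E_t$. This fact and the Sobolev inequality give
$$\sum_i\mathcal H^{n-1}(\pi_iE_t)+|E_t|^{\frac{n-1}n}\le C_1I(t)/t.\tag{7}$$

Apply (6) with $(t_1,t_2)=(2t,4t)$ and $s=t/(4C_1L)$. By (7),
$$I(2t)\le CLb+\tfrac12I(t).$$
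Since $I$ is bounded, it follows that
$$\sup_{t>0}I(t)\le CLb.\tag{8}$$
Exchanging $u$ and $v$ gives the same estimates for $-w$.

**Step 4: conclusion.** The weak-type bound follows from (7) and (8).

Let $T=\|w\|_{L^\infty(D)}$. Since $w$ vanishes somewhere in $D$, we have $T\le2L\operatorname{diam}D$. Moreover $|w|>T/2$ on a ball of radius $T/(4L)$ centred in $\overline D$. This ball meets $D$ in measure at least $c(T/L)^n$. The weak-type bound gives $T(T/L)^{n-1}\le CLb$, which is the uniform estimate.

For the gradient we may assume $b>0$. Estimate (6) with $s=b$ bounds the integral of $|\nabla w|$ over $\{|w|<Lb\}$ by $CLb$. The rest of $D$ consists of at most $C\log(2+1/b)$ dyadic layers, each controlled by (8), and of the level sets between them, on which $\nabla w=0$ a.e. ∎

### Proof of Corollary 2

The estimates on $D$, and case (S), follow directly from Theorem 1.

Assume (T). Put $\tilde v(y)=\max_{x\in\overline\Omega}(x\cdot y-v(x))$ and define $\tilde u$ likewise. These functions are convex and uniformly Lipschitz on $\mathbb R^n$. Let $Z$ be the null set where $\tilde v$ is not differentiable.

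For a.e. $x\in\Omega$ we have $x\in\partial\tilde v(\nabla v(x))$. Thus, for every Borel set $E$,
$$\mu(E)\le\nabla v_\#\mu\big(Z\cup(\nabla\tilde v)^{-1}E\big)\le\nabla\tilde v_\#\nu(E)+d(v).$$
So $\mathrm{TV}(\nabla\tilde v_\#\nu,\mu)\le d(v)$, and likewise $\nabla\tilde u_\#\nu=\mu$. Theorem 1, applied to $\nu$ on the interior of $K$, gives
$$\operatorname{osc}_{K^{C\varepsilon}}(\tilde u-\tilde v)\le C\bar\omega^{1/n}+C\varepsilon.$$
Finally, on $\Omega$ we have $v(x)=\max_{y\in K^{C\varepsilon}}(x\cdot y-\tilde v(y))$, and the same formula holds for $u$. ∎

## 4. Tools

Fix a smooth radial probability density $\rho$, supported in $\overline B_1$ and positive in $B_1$. Let $\rho_r=r^{-n}\rho(\cdot/r)$.

A convex function on an open convex set, with gradients a.e. in a compact convex set, extends to $\mathbb R^n$ with subgradients in that set: take the supremum of its tangent planes. We use this extension without comment.

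We use two facts from McCann [Mc2, §4], in which $D^2$ is the Aleksandrov Hessian.

- For convex $v$, $\det D^2v$ is the density of the absolutely continuous part of the measure $E\mapsto|\partial v(E)|$.
- The Brenier potential satisfies $g(\nabla u)\det D^2u=f$ $\mu$-a.e.

**Lemma 5.** *Let $v$ be convex and let $\tilde f,\tilde g\ge0$ be Borel functions. If $\tilde g(\nabla v)\det D^2v\ge\tilde f$ a.e. in $\Omega$, then*
$$d(v)\le\int(f-\tilde f)_++\int(\tilde g-g)_+.$$

*Proof.* The first fact gives $\int\phi(\nabla v)\det D^2v\le\int\phi$ for indicator functions $\phi$, hence for all Borel $\phi\ge0$. Taking $\phi=\tilde g1_A$ yields $\mu\{\nabla v\in A\}\le\int(f-\tilde f)_++\int_A\tilde g$. ∎

This also quantifies the subsolution theorem of [H], for targets of any shape. Let $f$ and $g$ be semicontinuous as in Section 1, and let $w$ be a viscosity subsolution of $F=\varepsilon$. Then $v=w+\varepsilon|x|^2/2$ is convex by [O, Theorem 1]. Testing at points of twice differentiability gives $\nabla w\in K^\varepsilon$ and $g(\nabla w)\det D^2v\ge f-\varepsilon$. By Lemma 5 with $\tilde g=g^{C\varepsilon}$, the function $v$ is $\varepsilon$-accurate.

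**Lemma 6.** *If $B_r(y)\subset\Omega$, then*
$$\Big(\sup_{\partial u(B_r(y))}g\Big)\det D^2(u*\rho_r)(y)\ge\inf_{B_r(y)}f.$$

*Proof.* The distributional Hessian of $u$ dominates its absolutely continuous part. The function $\det^{1/n}$ is monotone and concave on nonnegative matrices. Apply Jensen's inequality and the second fact. ∎

**Lemma 7.** *Let $w$ be convex on $\overline B_R(x)$ and let $p\in\partial w(x)$. Then*
$$0\le w(y)-w(x)-p\cdot(y-x)\le R\,S_Rw(x)\qquad\text{for }|y-x|\le R/\sqrt n.$$
*Moreover, $|q-\nabla_Rw(x)|\le\kappa S_Rw(x)$ for all $q\in\partial w(B_{R/(2\sqrt n)}(x))$.*

*Proof.* Subtract the supporting plane, so that $p=0$ and $w\ge w(x)=0$. Then $w(x\pm Re_i)\le\Delta_{Re_i}w(x)$. The convex hull of the points $x\pm Re_i$ contains $\overline B_{R/\sqrt n}(x)$, which proves the first claim. That claim gives $|q|\le2\sqrt n\,S_Rw(x)$. Also $|\nabla_Rw(x)|\le\frac12S_Rw(x)$. ∎

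Call $W$ *$\eta$-convex* if $W(\lambda x+(1-\lambda)y)\le\lambda W(x)+(1-\lambda)W(y)+\eta$ for all $x,y$ and $\lambda\in[0,1]$.

**Lemma 8 (Hyers–Ulam).** *A bounded $\eta$-convex function on a convex subset of $\mathbb R^n$ is within $n\eta$ of its convex envelope.*

*Proof.* By induction, Jensen's inequality for $n+1$ points holds up to $n\eta$. By Carathéodory's theorem, $n+1$ points suffice to compute the envelope. ∎

Two further known ideas are used below. Mollifying subsolutions of concave equations to obtain rates goes back to Krylov [K]. Bounds on the set where a subdifferential oscillates appear in Carlier–Delalande–Mérigot [CDM].

## 5. Proof of Theorem 3

Set
$$r=\varepsilon^2,\qquad t^2=\varepsilon^9,\qquad\eta=\varepsilon^{10},\qquad s=\varepsilon^{11},\qquad\ell=(4M+1)/\varepsilon.$$

Suppose $z$ is an interior node at which $u_h-Q$ attains its maximum over $G\cap\overline B_\delta(z)$. Then (M) gives $F^h[Q](z)\le F^h[u_h](z)\le0$. So (2) holds at $z$, provided $|\nabla Q(z)|,|D^2Q|\le\varepsilon^{-13}$. We call this *testing with $Q$*.

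### Step 1: a Lipschitz envelope

Let $U(y)=\max_{z\in G}(u_h(z)-\ell|z-y|)$. This function is $\ell$-Lipschitz, and $U\ge u_h$ on $G$. We claim that
$$\text{every }y\in\Omega_\varepsilon\text{ has a node }z\text{ with }|z-y|<s\text{ and }u_h(z)\ge U(y).\tag{9}$$

A maximising node $z$ satisfies $|z-y|\le2M/\ell+\delta\le\varepsilon/2+\delta$, so it is interior. If $|z-y|\ge s$, test with
$$Q(\zeta)=\frac\ell2\Big(\frac{|\zeta-y|^2}{|z-y|}+|z-y|\Big).$$
This polynomial dominates $\ell|\zeta-y|$, with equality at $z$, and $|D^2Q|\le\ell/s\le\varepsilon^{-13}$. We obtain $\nabla Q(z)\in K^\varepsilon$. This is impossible because $|\nabla Q(z)|=\ell\ge1/\varepsilon$. So (9) holds.

### Step 2: a convex approximation

*Claim.* Let $|\theta|=1$ and $[a,a+T\theta]\subset\Omega_{2\varepsilon}$. Let $q$ be a quadratic polynomial with $|q'|\le6\ell$ on $[0,T]$ and $|q''|\le\ell/s$. Suppose that $q''<-\varepsilon$, or that $q'>\sigma(\theta)+\varepsilon$ on $[0,T]$. If $j(\tau)=U(a+\tau\theta)-q(\tau)$ is nonpositive at $0$ and $T$, then $j\le15\ell s$ on $[0,T]$.

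Suppose instead that $J=\max j>15\ell s$. Write $\zeta=a+\tau\theta+\zeta^\perp$ with $\zeta^\perp\perp\theta$, and let
$$Q(\zeta)=q(\tau)+(\ell/s)|\zeta^\perp|^2.$$
Maximise $u_h-Q$ over the nodes in the cylinder $0\le\tau\le T$, $|\zeta^\perp|\le\varepsilon$.

Since $j$ is $7\ell$-Lipschitz, its maximum point is more than $s$ from both ends. Applying (9) there shows that the maximum of $u_h-Q$ is at least $J-7\ell s$. A maximising node $z$ therefore satisfies
$$j(\tau)+\ell|z^\perp|-(\ell/s)|z^\perp|^2\ge J-7\ell s.$$
Hence $|z^\perp|\le4s$ and $j(\tau)>7\ell s$, so $s<\tau<T-s$. Thus $z$ is interior and $\overline B_\delta(z)$ lies in the cylinder. Testing with $Q$ gives $q''\ge-\varepsilon$ and $q'(\tau)\le\sigma(\theta)+\varepsilon$. This contradiction proves the claim.

We apply the claim twice, noting that $\ell s\le C\eta$.

First let $q$ be the affine interpolant of $U$ at the endpoints plus $\varepsilon\tau(T-\tau)$. The claim shows that $U+\varepsilon|x|^2$ is $C\eta$-convex on $\Omega_{3\varepsilon}$. Hence so is $U+2\varepsilon|x|^2$. By Lemma 8 there is a convex $v_1$ on $\Omega_{3\varepsilon}$ with
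$$\big|U+2\varepsilon|x|^2-v_1\big|\le C\eta.\tag{10}$$

Next take $a\in\Omega_{4\varepsilon}$, $T=\varepsilon$ and $q(\tau)=U(a)+(\sigma(\theta)+2\varepsilon)\tau+2\ell\tau^2/\varepsilon$. Evaluating at $\tau=\varepsilon^4$ and using (10), we find
$$\varepsilon^{-4}\big(v_1(a+\varepsilon^4\theta)-v_1(a)\big)\le\sigma(\theta)+C\varepsilon.$$
As $\theta$ is arbitrary, $\partial v_1(\Omega_{4\varepsilon})\subset K^{C\varepsilon}$. Extend $v_1$ from $\Omega_{4\varepsilon}$ to $\mathbb R^n$, keeping this inclusion. Then (10) holds on $\Omega_{4\varepsilon}$.

Put $V=v_1*\rho_r$, and let $v=V+\varepsilon|x|^2/2$ on $\Omega$. Its gradients lie in $K^{C\varepsilon}$. By (9) and (10), it satisfies both inequalities in (a). It remains to bound $d(v)$.

### Step 3: the determinant inequality

Let $R=8\sqrt n\,r$ and $\Gamma=\{x\in\Omega_{5\varepsilon}:S_Rv_1(x)\le\varepsilon\}$. By (4), $\int_\Omega S_Rv_1\le Cr$, so $|\Omega\setminus\Gamma|\le C\varepsilon$.

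Fix $x_0\in\Gamma$. By Lemma 7,
$$\operatorname{diam}\partial v_1(B_{4r}(x_0))\le C\varepsilon.\tag{11}$$

Let $P=D^2v(x_0)\ge\varepsilon I$. Let $k$ be the probability density with Fourier transform $(1+t^2\xi\cdot P^{-1}\xi)^{-1}$. It is the law of $t\sqrt{2X}\,P^{-1/2}Z$, where $X$ is standard exponential and $Z$ is an independent standard Gaussian vector. It is centred, with second moment $2t^2\operatorname{tr}P^{-1}\le2n\varepsilon^8$. Define
$$\Phi=k*\rho_\eta*v_1,\qquad\psi=\operatorname{tr}(P^{-1}D^2\Phi)\ge0.$$
The function $\Phi$ is convex, and $|D^j\Phi|\le C\eta^{1-j}$ for $j=1,2,3$. By the choice of $k$ we have $\Phi-t^2\psi=\rho_\eta*v_1$. Hence
$$|v_1-\Phi+t^2\psi|\le C\eta.\tag{12}$$

The kernel $k*\rho_\eta$ is centred with second moment at most $C\varepsilon^8$, and $|D^4V|\le Cr^{-3}=C\varepsilon^{-6}$. Taylor's formula gives
$$D^2(\Phi*\rho_r)(x_0)\le D^2V(x_0)+C\varepsilon^2I\le P.$$
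So $(\psi*\rho_r)(x_0)\le n$, and there is a point $x\in B_r(x_0)$ with $\psi(x)\le n$.

Let
$$\phi(\zeta)=\Phi(\zeta)-2\varepsilon|\zeta|^2+\tfrac\varepsilon2|\zeta-x|^2,$$
and let $z$ maximise $u_h-\phi$ over $G\cap\overline B_r(x)$. By (9), (10) and (12), the maximum is at least $-t^2\psi(x)-C\eta$. Since $u_h\le U$, it is at most $-t^2\psi(z)-\frac\varepsilon2|z-x|^2+C\eta$. Therefore
$$t^2\psi(z)+\tfrac\varepsilon2|z-x|^2\le nt^2+C\eta.$$
This gives $|z-x|\le C\varepsilon^4$, so $\overline B_\delta(z)\subset B_r(x)$. It also gives $\psi(z)\le n+C\varepsilon$. By the arithmetic–geometric mean inequality,
$$\det D^2\Phi(z)\le(1+C\varepsilon)\det P.\tag{13}$$

Let $Q$ be the second-order Taylor polynomial of $\phi$ at $z$, plus $\frac\varepsilon2|\zeta-z|^2$. Since $\delta|D^3\Phi|\le C\varepsilon^2$, we have $Q\ge\phi$ on $\overline B_\delta(z)$. Also $D^2Q=D^2\Phi(z)-2\varepsilon I$. Testing with $Q$ gives $0\le D^2Q+\varepsilon I\le D^2\Phi(z)$, and hence
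$$\big(g^\varepsilon(\nabla\phi(z))+\varepsilon\big)\det D^2\Phi(z)\ge f_\varepsilon(z)-\varepsilon\ge f_{2\varepsilon}(x_0)-\varepsilon.$$

The vector $\nabla\Phi(z)$ is an average of $\nabla v_1$. By Chebyshev's inequality, the weight outside $B_{4r}(x_0)$ is at most $C\varepsilon^8/r^2=C\varepsilon^4$. So (11) gives $|\nabla\phi(z)-\nabla v(x_0)|\le C\varepsilon$. Together with (13), this proves
$$(1+C\varepsilon)\big(g^{C\varepsilon}(\nabla v)+\varepsilon\big)\det D^2v\ge f_{2\varepsilon}-\varepsilon\qquad\text{on }\Gamma.$$

Apply Lemma 5 with
$$\tilde f=(f_{2\varepsilon}-\varepsilon)_+1_\Gamma,\qquad\tilde g=(1+C\varepsilon)(g^{C\varepsilon}+\varepsilon)1_{K^{C\varepsilon}}.$$
It gives $d(v)\le C\bar\omega$, which proves (a).

### Step 4: existence and uniform convergence

Normalise $\max_{\overline\Omega}\varphi=0$. Call $w$ a subsolution if $F^h[w]\le0$ at interior nodes and $w\le0$ at boundary nodes. Then $\varphi$ is a subsolution.

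For a subsolution $w$, the function $w+\varepsilon|x|^2$ cannot have a maximum at an interior node, as testing with $-\varepsilon|x|^2$ shows. So $w\le C\varepsilon$.

As in [H], we use Perron's method. By (M), the supremum of all subsolutions is a subsolution. If one of its inequalities were strict, raising its value slightly at that node would give a larger subsolution. So the supremum solves (1).

Let $u_h$ be any solution. A positive maximum of $\varphi-u_h$ would occur at an interior node, and there (M) would give $F^h[\varphi]\ge F^h[u_h]=0$, contradicting (E). Thus
$$\varphi\le u_h\le C\varepsilon,$$
which is the uniform bound.

Apply (a) to $u_h$ and to $\varphi$, obtaining $v$ and $v'$. The functions $v,v',\varphi$ are uniformly Lipschitz, and $\Omega_{5\varepsilon}$ is $C\varepsilon$-dense in $\Omega$. Hence $v\le C\varepsilon$ and $|\varphi-v'|\le C\varepsilon$ on $\overline\Omega$. Since $\max u=\max\varphi=0$, on $G\cap\Omega_{4\varepsilon}$ we get
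$$-C\varepsilon-\operatorname{osc}_\Omega(v'-u)\le u_h-u\le C\varepsilon+\operatorname{osc}_\Omega(v-u).\tag{14}$$
Corollary 2 now proves (b).

For (c), we have $\bar\omega\to0$. After subtracting constants, any sequence of $\varepsilon$-accurate functions with $\varepsilon\to0$ has a subsequence converging locally uniformly, with gradients converging a.e. The limit $v_0$ satisfies $\nabla v_{0\#}\mu=\nu$ and $\partial v_0(\mathbb R^n)\subset K$.

If $f>0$ a.e., uniqueness of the Brenier map [Mc1] shows that $v_0-u$ is constant on $\Omega$. If $g>0$ a.e. in $K$, apply uniqueness to the conjugates $\tilde v_0,\tilde u$ from the proof of Corollary 2 to reach the same conclusion. So both oscillations in (14) tend to zero. ∎

## 6. Removing underestimation

**Proposition 9.** *Assume (M) and $\delta\le\varepsilon^{2n+11}$. Suppose that $F^h[Q](x)<0$ whenever $x$ is an interior node and $p=\nabla Q(x)$, $A=D^2Q$ satisfy*
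$$0\le A\le\varepsilon^{-n-5}I,\qquad p\in K^\varepsilon,\qquad(g^\varepsilon(p)+\varepsilon)\det A\ge f_\varepsilon(x).\tag{15}$$
*Then (E) holds, with $L_0$ independent of $\varepsilon$.*

*Proof.* Translate so that $0\in\Omega$. Let $r=\varepsilon^{n+4}$, $R=4\sqrt n\,r$ and $r'=2(r+R)$. Choose $\lambda=1-Cr$ so that $B_r(\lambda x)\subset\Omega$ for all $x\in\Omega$. Put
$$\Psi=u*\rho_r+c\varepsilon\big(u*\rho_{r'}+\tfrac12|x|^2\big),\qquad\varphi(x)=\lambda^{-2}\Psi(\lambda x)+\tfrac12\varepsilon^2|x|^2.$$
These functions are uniformly Lipschitz on $\Omega$.

Fix an interior node $x$, and set $y=\lambda x$, $p=\nabla\varphi(x)$ and $A=D^2\Psi(y)$. For a small fixed $c$, the vector $p$ is within $\varepsilon/3$ of $\nabla(u*\rho_r)(y)\in K$. Also $0\le A\le(C/r)I$. We check the last condition of (15) in two cases.

If $\operatorname{diam}\partial u(B_r(y))\le\varepsilon/2$, then this set lies in $B_\varepsilon(p)$. Lemma 6 gives $g^\varepsilon(p)\det A\ge f_\varepsilon(x)$.

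Otherwise, Lemma 7 gives $S_Ru\ge\varepsilon/(4\kappa)$ throughout $B_r(y)$. The integral of $S_Ru$ over $B_r(y)$ is at most $R$ times the mass of the distributional Laplacian of $u$ in $B_{r+R}(y)$. Hence $\operatorname{tr}D^2(u*\rho_{r'})(y)\ge c'\varepsilon/r$. It follows that
$$\det A\ge(c\varepsilon)^n\,c'\varepsilon/r\ge\varepsilon^{-2},$$
so $\varepsilon\det A\ge f_\varepsilon(x)$.

Let $Q$ have value $\varphi(x)$, gradient $p$ and Hessian $A$ at $x$. We have $D^2\varphi(x)=A+\varepsilon^2I$ and $\delta|D^3\varphi|\le C\varepsilon^3$. So $\varphi\ge Q$ on $\overline B_\delta(x)$, and (M) gives $F^h[\varphi](x)\le F^h[Q](x)<0$. ∎

This gives a recipe that applies to any monotone discretisation. Let $\hat f$ and $\hat g$ be the mollifications of $f_{\varepsilon/2}$ and $g^{\varepsilon/2}$ at scale $\varepsilon/4$. Then
$$f_\varepsilon\le\hat f\le f_{\varepsilon/4},\qquad g^{\varepsilon/4}\le\hat g\le g^\varepsilon.$$
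Discretise $F$ with data $(\hat f,\hat g+\varepsilon)$, and subtract $\varepsilon/2$ from the scheme.

Suppose that $\delta$ is small enough for (C) and for Proposition 9 at level $\varepsilon/4$, and that the truncation error is at most $\varepsilon/8$ on the quadratics occurring there. Then (C) holds at level $\varepsilon$, and the hypothesis of Proposition 9 holds at level $\varepsilon/4$. So all of Theorem 3 applies. One may take $\varepsilon$ to be a small power of $h$ whenever the stencil radius and truncation error are algebraic in $h$, with constants polynomial in the sizes of the data and of $Q$.

## 7. Proof of Theorem 4

In this section $\delta=\sqrt{hR}$ and $\alpha=h/\delta=\delta/R$. By (3),
$$\alpha\le\varepsilon,\qquad\alpha^2/R=\delta^2/R^3\le c_0\varepsilon.\tag{16}$$
Every unit vector is within $C\alpha$ of some $\hat\xi$ with $\xi\in\Xi$.

### Step 1: monotonicity and existence

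Raising one of the values $w(x\pm Re_i)$ by $\tau$ moves $\nabla_Rw$ by $\tau/(2R)$ and raises $\kappa S_Rw$ by $\kappa\tau/R$. So $g_h$, like $\det_h$, is nonnegative, continuous and nondecreasing in the differences $w(z)-w(x)$. The scheme is therefore monotone and continuous.

Let $r=R/(4\sqrt n)$ and $\varphi=u*\rho_r$. The second and third entries of $F^h[\varphi]$ are at most $-\varepsilon$.

Since $|D^4\varphi|\le CR^{-3}$, (16) gives $N_\xi\varphi\ge\hat\xi\cdot D^2\varphi\,\hat\xi$ when $c_0$ is small. Hadamard's inequality then gives $\det_h\varphi\ge\det D^2\varphi$.

For $q\in\partial u(B_r(x))$ and $x'\in B_r(x)$, Lemma 7 gives $|q-\nabla_Ru(x')|\le\kappa S_Ru(x')$. Averaging over $x'$ gives $|q-\nabla_R\varphi(x)|\le\kappa S_R\varphi(x)$, so $g_h[\varphi](x)\ge g(q)$. By Lemma 6, the first entry of $F^h[\varphi]$ is also at most $-\varepsilon$. Thus (E) holds.

For a subsolution $w$, the function $w+\varepsilon|x|^2$ has positive second differences at interior nodes. Hence $w\le C\varepsilon$. Step 4 of Section 5 now gives existence.

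### Step 2: mollifying a solution

Let $U$ equal $u_h(z)$ on each cube $z+[-h/2,h/2)^n$. Work on $\Omega'=\Omega_{C_2\varepsilon}$, with $C_2$ so large that all nodes used below are interior.

The third entry of the scheme, for $\xi=\pm he_i$, gives $|U(x)-U(y)|\le C(|x-y|+h)$. So $V=U*\rho_R$ satisfies
$$|V-U|\le CR,\qquad|D^jV|\le CR^{1-j}\quad(1\le j\le4).$$
Mollifying the third entry gives $\hat\xi\cdot\nabla V\le\sigma(\hat\xi)+\varepsilon+C\alpha$ for all $\xi\in\Xi$. Hence $\nabla V\in K^{C\varepsilon}$.

Fix $x\in\Omega'$. Let $\lambda_i$ and $\theta_i$ be the eigenvalues and orthonormal eigenvectors of $D^2V(x)$. Choose $\xi_i\in\Xi$ with $|\hat\xi_i-\theta_i|\le C\alpha$. Because $\theta_i$ is an eigenvector,
$$|\hat\xi_i\cdot D^2V\hat\xi_i-\lambda_i|\le C\alpha^2/R.$$
Taylor's formula and (16) therefore give
$$0\le(N_{\xi_i}U)*\rho_R(x)=N_{\xi_i}V(x)\le\lambda_i+C_3\varepsilon.$$
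So $v=V+C_3\varepsilon|x|^2/2$ is convex on $\Omega'$. It is within $C\varepsilon$ of $U$, and its gradients lie in $K^{C\varepsilon}$.

By Hölder's inequality,
$$\det D^2v(x)\ge\Big[\Big(\prod_iN_{\xi_i}U\Big)^{1/n}*\rho_R(x)\Big]^n.$$
Also $\det(\hat\xi_1,\dots,\hat\xi_n)^2\ge1-C\varepsilon$. Hence there is a node $z\in B_{2R}(x)$ with
$$\det D^2v(x)\ge(1-C\varepsilon)\,{\det}_hu_h(z).\tag{17}$$

### Step 3: the target density

Let $R'=\lceil4\sqrt n\rceil R$ and $\Theta=|S_{R'}U|+\varepsilon$. Summing second differences of step $h$ gives $\Delta_{R'e_i}U\ge-\varepsilon R'^2$. The integral of $\Delta_{R'e_i}U$ over a chord of $\Omega'$ parallel to $e_i$ telescopes, and is at most $CR^2$. Consequently
$$\int_{\Omega'}|S_{R'}U|\le CR.\tag{18}$$

We claim that $U$ is $C\varepsilon R$-convex on $\overline B_{R'}(x)$. Given a segment in this ball, take a node $z_0$ within $Ch$ of one endpoint, and take $\xi\in\Xi$ with direction within $C\alpha$ of the segment's direction. Along $z_0+\mathbb Z\xi$, near the segment, the piecewise linear interpolant of $u_h+\frac\varepsilon2|\cdot-x|^2$ is convex. Parametrised by arclength, it differs from $U$ on the segment by at most $C(\alpha R+\delta+\varepsilon R^2)\le C\varepsilon R$. This proves the claim.

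By Lemmas 8 and 7, $U$ is therefore within $CR\,\Theta(x)$ of an affine function on $B_{4R}(x)$. It follows that
$$|\nabla_Ru_h(z)-\nabla v(x)|+|S_Ru_h(z)|\le C\Theta(x).$$
So $g_h[u_h](z)\le g^{C\Theta(x)}(\nabla v(x))$. Combining this with (17) and the first entry of the scheme gives
$$g^{C\Theta(x)}(\nabla v(x))\det D^2v(x)\ge f^\flat(x):=(1-C\varepsilon)(f_{3\varepsilon}(x)-\varepsilon)_+\qquad(x\in\Omega').$$

### Step 4: conclusion

In case 1, let $\Gamma=\{x\in\Omega':\Theta\le2\varepsilon\}$. By (18), $|\Omega\setminus\Gamma|\le C\varepsilon$. Lemma 5 with $\tilde f=f^\flat1_\Gamma$ and $\tilde g=g^{C\varepsilon}$ gives $d(v)\le C\bar\omega$.

In case 2, let $\bar g$ be $g$ composed with the projection onto $K$. It is Lipschitz and bounded away from zero, so $g^{C\Theta}\le(1+C'\Theta)\bar g$. Apply Lemma 5 with
$$\tilde f=\frac{f^\flat1_{\Omega'}}{1+C'\Theta},\qquad\tilde g=\bar g\,1_{K^{C\varepsilon}}.$$
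By (18), $d(v)\le C\varepsilon+C\int_{\Omega'}\Theta\le C\varepsilon$.

In both cases $v$ is $\varepsilon$-accurate. Finally, as in Section 5, we have $u-C\varepsilon\le\varphi-\max_{\overline\Omega}\varphi\le u_h\le C\varepsilon$, and therefore $v\le C\varepsilon$ on $\overline\Omega$. Hence
$$|u_h-u|\le C\varepsilon+\operatorname{osc}_\Omega(v-u)\qquad\text{on }G\cap\Omega'.$$
Corollary 2 completes the proof. ∎
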